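# Optimal spectral bounds for Markov kernels under drift and minorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guibourg, Hervé and Ledoux bounded the essential spectral radius of a Markov kernel on a weighted-supremum space in terms of its drift and minorization constants. We find the best possible such bound for every value of the constants. This also closes the gap between the bounds of Baxendale and of Qin and Hobert for reversible nonnegative-definite chains. For general strongly aperiodic chains we determine the worst possible spectral gap up to absolute constants. Its order in the minorization constant $\varepsilon$ is $\varepsilon^2$, whereas the known bounds have order $\varepsilon^4$. Finally, we prove an exact formula for the essential spectral radius, which answers a question of Guibourg, Hervé and Ledoux.

## 1. Setting and previous results

Let $P$ be a Markov kernel on a measurable space $\mathbb X$. Let $V:\mathbb X\to[1,\infty)$ be measurable, with $PV/V$ bounded. Then $P$ acts on the Banach space $\mathcal B_V$ of measurable complex functions with $\|f\|_V=\sup|f|/V<\infty$. We write $\mathcal B_0$ for the bounded measurable functions with the supremum norm.

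The spectral radius and essential spectral radius on $\mathcal B_V$ are denoted by $r(\cdot)$ and $r_{\rm ess}(\cdot)$. Thus
$$r_{\rm ess}(P)=\lim_{t\to\infty}\operatorname{dist}(P^t,\text{compact operators})^{1/t}.$$
Spectral values of larger modulus are isolated eigenvalues of finite algebraic multiplicity. If $\pi$ is an invariant probability with $\pi(V)<\infty$, the convergence rate is
$$\rho_V(P)=\lim_{t\to\infty}\|P^t-1\otimes\pi\|_V^{1/t}.$$

We use the following conditions. Here $S$ is a measurable set, $\nu$ is a probability measure, $\lambda\in(0,1)$, $M>0$ and $\varepsilon,\beta\in(0,1]$.

- **(D)** $PV\le\lambda V+M1_S$.
- **(S)** $P(x,\cdot)\ge\varepsilon\nu$ for $x\in S$.
- **(A)** $\nu(S)\ge\beta$.

Put $K=\lambda+M$. The following common variant implies (D).

- **(D′)** $PV\le\lambda V$ off $S$, and $PV\le K$ on $S$.

**The essential spectral radius.** Theorem 1 of [GHL] (see also [HL14]) states that (D) and (S) imply
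$$r_{\rm ess}(P)\le\frac{\lambda\varepsilon+\tau}{\varepsilon+\tau},\qquad \tau=\max\{0,M-\varepsilon\nu(V)\}.\tag{1}$$
The proof bounds the spectral radius of the residual kernel $R=P-\varepsilon1_S\otimes\nu$. Hervé and Ledoux [HL24] later studied $R$ using fractional powers of $V$.

Under (D′) and (S) with $\varepsilon<1$, Roberts and Tweedie [RT] bounded the tail decay rate of the regeneration time, which is governed by $R$, by
$$\max\{\lambda,(1-\varepsilon)^{1/\alpha}\},\qquad \alpha=1+\frac{\log\frac{K-\varepsilon}{1-\varepsilon}}{\log(1/\lambda)}.\tag{2}$$

**Reversible chains.** Baxendale [Ba, Theorem 1.3] showed that (2) bounds $\rho_V(P)$ if, in addition, (A) holds and $P$ is reversible and nonnegative definite. Jerison [Je] obtained the same rate with better prefactors. Qin and Hobert [QH, §2.1] studied the optimal bound for this class. They placed it between (2) and the same expression with $\lfloor\alpha\rfloor$ in place of $\alpha$.

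**General chains.** Under (D′), (S) and (A) alone, the best explicit bounds I know are those of Baxendale [Ba, Theorem 1.1] and Bednorz [Be], which improve on [MT]. With the other parameters fixed, both guarantee a gap $1-\rho_V(P)$ of order $\varepsilon^4$ as $\varepsilon\to0$. For example, the gap given by equation (4) of [Ba] is at most $\frac{e^2}{8}\beta\varepsilon^2\log^2(1-\varepsilon)$. Coupling bounds such as [Ro] need the stronger assumption that a sufficiently large sublevel set of $V$ is small.

**Weak drift.** Set
$$\delta_V(P)=\inf\{\delta>0:\ P^jV\le\delta^jV+c\ \text{ for some } j\ge1,\ c<\infty\}.$$
Theorem 2 of [GHL] gives $r_{\rm ess}(P)\le\delta_V(P)$ when $\delta_V(P)<1$ and some power of $P$ is compact from $\mathcal B_0$ to $\mathcal B_V$. Equality is left open there. It is deduced from [Wu] under extra topological assumptions. Further upper bounds, by domination, appear in [Vi].

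## 2. New results

Assume (D) and (S), write $q=1-\varepsilon$, and fix any $\tau\ge\max\{0,M-\varepsilon\nu(V)\}$. Every $x$ with $\lambda V(x)<\inf V$ lies in $S$. Hence $S\ne\emptyset$ and $\nu(V)<\infty$. The kernel $R$ is nonnegative and satisfies
$$RV\le\lambda V+\tau1_S,\qquad R1=1-\varepsilon1_S.\tag{3}$$
Letting $V(x)\to\inf V$ in (D) and (3) shows that $K\ge1$ and $\lambda+\tau\ge q$.

If $\varepsilon<1$, there are a unique integer $k\ge0$ and a unique $p\in[0,1)$ such that
$$J:=\frac{\lambda+\tau}{q}=(1-p)\lambda^{-k}+p\lambda^{-k-1}.$$
Define $r_*=r_*(\lambda,\varepsilon,\tau)$ as the unique positive solution of
$$\varphi(r):=q\big((1-p)r^{-k-1}+p\,r^{-k-2}\big)=1.\tag{4}$$
The function $\varphi$ is decreasing, with $\varphi(\lambda)=1+\tau/\lambda$ and $\varphi(1)=q$. So $\lambda\le r_*<1$, and $r_*=\lambda$ exactly when $\tau=0$. If $\varepsilon=1$, define $r_*=\lambda$.

**Theorem 1 (the optimal form of (1)).**

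(a) Under (D) and (S), $r_{\rm ess}(P)\le r(R)\le r_*(\lambda,\varepsilon,\tau)$.

(b) Let $\lambda\in(0,1)$, $\varepsilon\in(0,1]$ and $\tau\ge0$ satisfy $\lambda+\tau\ge1-\varepsilon$. Some kernel on a countable space satisfies (D) and (S) with $M-\varepsilon\nu(V)=\tau$, and has $r_{\rm ess}(P)=r_*$.

(c) Let $\tau>0$ and $\varepsilon<1$. Then $r_*\le(\lambda\varepsilon+\tau)/(\varepsilon+\tau)$, strictly unless $J=1$. With $\alpha=1+\log J/\log(1/\lambda)$, also $r_*\le q^{1/\alpha}$, strictly unless $\alpha$ is an integer.

For example, take $\lambda=0.1$, $\varepsilon=0.5$ and $\tau=1.9$. Bound (1) is $0.8125$, bound (2) with $K=2.5$ is about $0.649$, and $r_*=(1+\sqrt7)/6\approx0.608$. As $\tau\to\infty$ with $\lambda$ and $\varepsilon<1$ fixed, bound (1) is within $O(1/\tau)$ of $1$, while $1-r_*$ has order $1/\log\tau$.

Qin and Hobert measure convergence by
$$\rho_{TV}(P)=\sup_x\limsup_t\|P^t(x,\cdot)-\pi\|_{TV}^{1/t}\le\rho_V(P).$$

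**Corollary 2 (the optimal bound of Qin and Hobert).** Fix $\lambda\in(0,1)$, $K\ge1$ and $\varepsilon,\beta\in(0,1]$. Consider all kernels that satisfy (D′), (S) and (A) and are self-adjoint and nonnegative definite on $L^2(\pi)$. Over this class,
$$\sup\rho_{TV}(P)=\sup\rho_V(P)=r_*\big(\lambda,\varepsilon,\max\{0,K-\lambda-\varepsilon\}\big).$$

The next theorem controls the whole spectrum without reversibility. Put
$$a=\log(1/\lambda),\qquad n=1+\frac{\log(\lambda+M)}{a}\in[1,\infty).$$
Let $\Gamma=\Gamma(\lambda,M,\varepsilon,\beta)$ be the infimum of $1-\rho_V(P)$ over all kernels satisfying (D), (S) and (A).

**Theorem 3 (the optimal order of the spectral gap).**

(a) Under (D), (S) and (A),
$$\rho_V(P)\le\exp\Big(-\min\Big\{\frac{\beta\varepsilon^2}{2n^3},\ \frac{\varepsilon}{900\,n^3},\ \frac{a}{450\,n^2}\Big\}\Big).$$

(b) There is an absolute constant $C$ such that, whenever $n\ge2$ and $\varepsilon\le1/2$,
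$$10^{-3}\min\Big\{\frac{\beta\varepsilon^2}{n^3},\frac{1-\lambda}{n^2}\Big\}\le\Gamma\le C\min\Big\{\frac{\beta\varepsilon^2}{n^3},\frac{1-\lambda}{n^2}\Big\}.$$

(c) Fix $\lambda,M,\beta$ with $n\ge2$, and let $\psi(x)=(1-\cos(2\pi/x))/x$. Then
$$\beta\psi(n)\le\liminf_{\varepsilon\to0}\frac{\Gamma}{\varepsilon^2}\le\limsup_{\varepsilon\to0}\frac{\Gamma}{\varepsilon^2}\le\beta\psi(\lfloor n\rfloor).$$
In particular, $\Gamma\sim\beta\psi(n)\varepsilon^2$ when $n$ is an integer.

The examples proving (b) and (c) satisfy (D′). So these statements also hold for the class studied in [Ba] and [Be]. The theorem concerns rates only: we do not estimate prefactors, and the numerical constants in (a) are not optimized.

Finally, let $\chi_t$ be the distance from $P^t:\mathcal B_0\to\mathcal B_V$ to the compact operators between these spaces. Put $\chi(P)=\limsup_t\chi_t^{1/t}$.

**Theorem 4 (an exact formula).** For every Markov kernel with $PV/V$ bounded,
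$$r_{\rm ess}(P)=\max\{\delta_V(P),\chi(P)\}.$$
In particular, $r_{\rm ess}(P)=\delta_V(P)$ whenever some power of $P$ is compact from $\mathcal B_0$ to $\mathcal B_V$.

This answers the question in [GHL] affirmatively, on any measurable space.

## 3. Proof of Theorem 4

The inclusion $\mathcal B_0\to\mathcal B_V$ has norm at most $1$, so $\chi(P)\le r_{\rm ess}(P)$.

**The inequality $\delta_V(P)\le r_{\rm ess}(P)$.** Take $\rho>r_{\rm ess}(P)$ such that no spectral value has modulus $\rho$. Let $\Pi$ be the Riesz projection for the part of the spectrum in $\{|z|>\rho\}$. It has finite rank, and $\|P^t(I-\Pi)\|_V\le C\rho^t$.

The spectrum lies in the interior of a finite union of disjoint closed discs: one centred at $0$, and one around each eigenvalue of modulus greater than $\rho$. By Runge's theorem, $\Pi$ is therefore an operator-norm limit of polynomials in $P$.

Let $E$ be the closure of $\mathcal B_0$ in $\mathcal B_V$. The operator $P$ has the following two properties.

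1. It maps $E$ into $E$.
2. If $f_i\to f$ pointwise and $\sup_i\|f_i\|_V<\infty$, then $Pf_i\to Pf$ pointwise, by dominated convergence.

Both properties pass to polynomials and to norm limits, so $\Pi$ has them.

Hence the functions $\Pi(\min\{V,i\})$ lie in $E$ and converge pointwise to $\Pi V$. They belong to a fixed finite-dimensional space of functions, so they also converge in norm. Thus $\Pi V\in E$, and $P^j\Pi V\in E$ for every $j$.

It follows that $|P^j\Pi V|\le\rho^jV+c_j$ for some finite $c_j$. Therefore
$$P^jV\le(C+1)\rho^jV+c_j,$$
and $\delta_V(P)\le(C+1)^{1/j}\rho$. Let $j\to\infty$ and then $\rho\downarrow r_{\rm ess}(P)$.

**The upper bound.** This is a quantitative variant of the Doeblin–Fortet argument in [He, GHL]. Let $\rho>\max\{\delta_V(P),\chi(P)\}$. Choose $j$, $c>0$ and $C$ such that $P^jV\le\rho^jV+c$ and $\chi_t\le C\rho^t$ for all $t\ge0$. Write $P^j=A+B$, where
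$$Af=\frac{\rho^jV}{\rho^jV+c}\,P^jf,\qquad Bf=\frac{c}{\rho^jV+c}\,P^jf.$$
Then $\|A\|_V\le\rho^j$, and $B:\mathcal B_V\to\mathcal B_0$ has norm at most $c$. By telescoping,
$$P^{jt}=A^t+\sum_{i=0}^{t-1}P^{ji}BA^{t-1-i}.$$
So $P^{jt}$ has distance at most $\rho^{jt}+Cct\rho^{j(t-1)}$ from the compact operators on $\mathcal B_V$. Hence $r_{\rm ess}(P)\le\rho$. ∎

We will twice use the **descent kernel** on $\mathbb N=\{0,1,\dots\}$, given by
$$P(j,\cdot)=\delta_{\max\{j-1,0\}},\qquad V(j)=\lambda^{-j},\qquad S=\{0\},\qquad\nu=\delta_0.$$
It satisfies (D′), (S) and (A) for all $K\ge1$ and all $\varepsilon,\beta$. Since $P^tV(j)=\lambda^tV(j)$ for $j\ge t$, Theorem 4 gives $\rho_V(P)\ge r_{\rm ess}(P)\ge\delta_V(P)\ge\lambda$.

## 4. Proof of Theorem 1

**(a)** Since $P-R$ has rank one, $r_{\rm ess}(P)=r_{\rm ess}(R)\le r(R)$. If $\tau=0$ or $\varepsilon=1$, then $RV\le\lambda V$ and we are done. Otherwise $r:=r_*$ lies in $(\lambda,1)$.

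Define $h:[1,\infty)\to[1,\infty)$ by $h(\lambda^{-j})=r^{-j}$ for $j\ge0$, with affine interpolation between consecutive nodes. Its successive slopes are $s(\lambda/r)^j$, where
$$s=\frac{\lambda(1-r)}{r(1-\lambda)}\in(0,1).$$
So $h$ is increasing and concave, and $1\le h(v)\le v$. By construction and by (4),
$$h(\lambda v)=rh(v)\quad(v\ge1/\lambda),\qquad qh(J)=r.\tag{5}$$

We claim that
$$q\,h\Big(\frac{\lambda v+\tau}{q}\Big)\le rh(v)\qquad(v\ge1).\tag{6}$$
Equality holds at $v=1$. Let $h'$ denote the right derivative. Since $(\lambda v+\tau)/q\ge\max\{1,\lambda v\}$, the right derivative of the left side is at most $\lambda h'(\max\{1,\lambda v\})$. For $v\ge1/\lambda$ this equals $rh'(v)$, by (5). For $v<1/\lambda$ it equals $\lambda s\le rs=rh'(v)$. This proves (6).

Put $H=h\circ V$. If $x\notin S$, then $1\le PV(x)\le\lambda V(x)$, so Jensen's inequality and (5) give $RH(x)\le rH(x)$. If $x\in S$, apply Jensen's inequality to the probability measure $R(x,\cdot)/q$ and use (3) and (6). The conclusion is the same.

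Thus $R^j1_S\le R^jH\le r^jV$. Iterating (3) gives
$$R^tV\le\lambda^tV+\tau\sum_{j=0}^{t-1}\lambda^{t-1-j}R^j1_S\le\Big(1+\frac{\tau}{r-\lambda}\Big)r^tV.$$
Hence $r(R)\le r$.

**(b)** If $\varepsilon=1$, use the descent kernel with $M=1+\tau$. If $\varepsilon<1$, take
$$\mathbb X=\mathbb N\times\{0,\dots,k+1\},\quad V(i,j)=\lambda^{-j},\quad S=\mathbb N\times\{0\},\quad\nu=\delta_{(0,0)}.$$
For $j\ge1$, let $(i,j)$ move to $(i,j-1)$. Set
$$P((i,0),\cdot)=\varepsilon\nu+q(1-p)\delta_{(i+1,k)}+qp\,\delta_{(i+1,k+1)}.$$
Then (S) holds, and (D) holds with equality for $M=\tau+\varepsilon$.

For $z\in(0,r_*]$ we have $\varphi(z)\ge1$. So $f(i,j)=\varphi(z)^{-i}z^{-j}$ is bounded, and substitution gives $Rf=zf$. The spectrum of $R$ therefore contains $(0,r_*]$, and $r_{\rm ess}(P)=r_{\rm ess}(R)\ge r_*$.

**(c)** Concavity gives $r=qh(J)\le q+s(\lambda+\tau-q)$. After substituting the value of $s$, this reads
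$$\varepsilon(r-\lambda)\le(1-r)\big[(1-\lambda)(r-\lambda)+\lambda\tau\big].$$
Also $r=qh(J)\le qJ=\lambda+\tau$, strictly if $J>1$. Hence $\varepsilon(r-\lambda)\le(1-r)\tau$, strictly if $J>1$. This is the first comparison.

For the second, put $\sigma=\log r/\log\lambda\in(0,1)$. The function $h$ interpolates the strictly concave function $v^\sigma$, so
$$h(v)\le v^\sigma,\quad\text{with equality only at the nodes }\lambda^{-j}.\tag{7}$$
Since $J=\lambda^{1-\alpha}$, we get $r=qh(J)\le qr^{1-\alpha}$, strictly unless $\alpha$ is an integer. ∎

## 5. The regeneration time and Corollary 2

We use the splitting construction of Athreya–Ney and Nummelin [AN, Nu]. Start with $X_0\sim\nu$. Off $S$, move according to $P$. At each visit $X_t\in S$, toss a fresh coin with heads probability $\varepsilon$. On heads draw $X_{t+1}$ from $\nu$, and on tails draw it from $R(X_t,\cdot)/q$.

Let $T$ be one plus the time of the first head. For $t\ge1$,
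$$\mathbb P(T\ge t)=\nu R^{t-1}1,\qquad\mathbb P(T=t)=\varepsilon\,\nu R^{t-1}1_S.$$
By Theorem 1, $T$ has geometrically decaying tails. Moreover,
$$\mathbb P(T=t)\le\varepsilon\,\mathbb P(T\ge t),\qquad\mathbb P(T=1)=\varepsilon\nu(S).\tag{8}$$

The following characteristic equation is known; see [Ba, HL24]. We include the proof.

**Lemma 5.** Under (D) and (S), $P$ has a unique invariant probability $\pi$, and $\pi(V)<\infty$ and $\pi(S)>0$. The spectrum of $P$ lies in the closed unit disc. The rate $\rho_V(P)$ is the largest modulus of a spectral value other than $1$, or $0$ if there is none. A number $z$ with $|z|>r(R)$ is a spectral value if and only if
$$G(z):=\mathbb E z^{-T}=1.$$

*Proof.* Let $\mu=\sum_{t\ge0}\nu R^t$. Then $\mu(V)<\infty$ and $\varepsilon\mu(S)=1$, so $\mu P=\mu R+\nu=\mu$. Any invariant probability satisfies $\pi=\pi R+\varepsilon\pi(S)\nu$. Iterating, and using $R^t1\downarrow0$, shows that $\pi$ is proportional to $\mu$.

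For $|z|>r(R)$, put $u=\varepsilon(z-R)^{-1}1_S$. Then
$$z-P=(z-R)(I-u\otimes\nu),\qquad\nu(u)=G(z).\tag{9}$$
This operator is invertible if $G(z)\ne1$, and has a one-dimensional kernel if $G(z)=1$.

By (D), $P$ is power-bounded. Since $r_{\rm ess}(P)<1$, the eigenvalue $1$ is therefore isolated and algebraically simple, with spectral projection $1\otimes\pi$. The statement about $\rho_V(P)$ follows. ∎

**Proof of Corollary 2.** Since $\nu(V)\ge1$, Theorem 1 applies with $\tau=\max\{0,K-\lambda-\varepsilon\}$.

For the upper bound we combine it with Baxendale's continuation argument [Ba, §3.2]. By (9), for $|z|>1$,
$$\big(1+\varepsilon\,\nu(z-P)^{-1}1_S\big)\big(1-G(z)\big)=1.$$
Since $\pi\ge\varepsilon\pi(S)\nu$, the density $d\nu/d\pi$ is bounded. The first factor equals
$$1+\varepsilon\big\langle(z-P)^{-1}1_S,\ d\nu/d\pi\big\rangle_{L^2(\pi)},$$
which is holomorphic off $[0,1]$. The identity extends to the connected set $\{|z|>r_*\}\setminus[0,1]$, so $G\neq1$ there. On $(r_*,1)$ we have $G>1$. Lemma 5 gives $\rho_V(P)\le r_*$.

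If $\tau=0$ or $\varepsilon=1$, then $r_*=\lambda$, and $\sup\rho_{TV}\ge\lambda$ is proved in [QH, §2.1]. Otherwise we randomize the jump in their example. Take states $\partial,0,\dots,k+1$, with $\partial$ absorbing, and set
$$V(\partial)=1,\qquad V(j)=\lambda^{-j},\qquad S=\{\partial,0\},\qquad\nu=\delta_\partial.$$
Let $j$ move to $j-1$ for $j\ge1$, and put
$$P(0,\cdot)=\varepsilon\delta_\partial+q(1-p)\delta_k+qp\,\delta_{k+1}.$$
Then $PV(0)=K$, and (D′), (S) and (A) hold. As in [QH], $\pi=\delta_\partial$, so $P$ is self-adjoint and nonnegative definite on $L^2(\pi)$.

The function given by $f(\partial)=0$ and $f(j)=r_*^{-j}$ satisfies $Pf=r_*f$. Hence $\rho_{TV}(P)\ge r_*$. ∎

## 6. Lower bounds on the spectral gap

The arguments of [Ba, Be] use a lower bound on $\mathbb P(T=1)$ and moment bounds on $T$. We also use the first inequality in (8). It prevents $T$ from concentrating near the multiples of a period much longer than $n$.

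Put
$$m=n/\varepsilon,\qquad\gamma=\min\{a/2,\ 1/(4m)\}.$$

**Lemma 6.** We have $r(R)<e^{-\gamma}$ and $\mathbb ET\le m$. Moreover,
$$\mathbb Ee^{gT}\le(1-2gm)^{-1/2}\le1+\tfrac53gm\qquad(0\le g\le\gamma),\tag{10}$$
$$\mathbb E[T^2e^{gT}]\le4.1\,m/\gamma\qquad(0\le g\le\gamma/2).\tag{11}$$

*Proof.* Apply Theorem 1 with $\tau=\max\{0,M-\varepsilon\}$, and write $r=r_*$. If $r=\lambda$, the first claim is clear. Otherwise $K=\varepsilon+qJ$, so concavity, (5) and (7) give
$$\varepsilon+r\le h(K)\le r^{1-n}.$$
Thus $r^{-n}\ge1+\varepsilon\ge e^{\varepsilon/2}$, and $r\le e^{-1/(2m)}<e^{-\gamma}$.

Next we count visits to $S$, as in [Ro, RT]. Let $N_t=\#\{i<t:X_i\in S\}$ and $N=N_T$. Then $N$ is the index of the first head, so it is geometric on $\{1,2,\dots\}$ with parameter $\varepsilon$.

By (D), $PV\le e^{-a+an1_S}V$. Hence $V(X_t)e^{a(t-nN_t)}$ is a nonnegative supermartingale for the filtration generated by $X_0,\dots,X_t$ and the coins tossed before time $t$. The variable $X_T$ has law $\nu$ and is independent of $(T,N)$. Optional stopping and division by $\nu(V)$ give
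$$\mathbb Ee^{a(T-nN)}\le1.$$
Jensen's inequality now gives $\mathbb ET\le n\mathbb EN=m$, and also $\mathbb Ee^{2g(T-nN)}\le1$ for $0\le g\le a/2$. By Cauchy–Schwarz, for $0\le g\le\gamma$,
$$(\mathbb Ee^{gT})^2\le\mathbb Ee^{2gnN}=\frac{\varepsilon}{e^{-2gn}-q}\le\frac1{1-2gm}.$$
The second inequality in (10) follows by convexity, since $gm\le1/4$ and $4(\sqrt2-1)<5/3$.

Finally, $2\sinh(x/2)\ge x+x^3/24\ge x^2/\sqrt6$ for $x\ge0$. Thus $x^2e^{x/2}\le\sqrt6(e^x-1)$. Taking $x=\gamma T$ and using (10) proves (11), since $5\sqrt6/3<4.1$. ∎

**Lemma 7.** For real $L\ge2$ and an integer $\ell$ with $1\le\ell\le L$,
$$\mathbb E\Big[1-\cos\frac{2\pi T}{L}\Big]\ge\Big(1-\frac{\varepsilon(\ell-1)}2-\frac{\ell}{L}\Big(n+\frac{\varepsilon\ell}2\Big)\Big)\Big(1-\cos\frac{\pi\ell}L\Big).$$

*Proof.* Let $B$ be the set of positive integers at distance less than $\ell/2$ from $L\mathbb Z$. The interval around $0$ contributes at most $(\ell-1)/2$ elements. Each interval around a positive multiple of $L$ contributes at most $\ell$, and at most $(T+\ell/2)/L$ of these intervals meet $[1,T]$. By (8) and $\varepsilon\mathbb ET\le n$,
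$$\mathbb P(T\in B)\le\varepsilon\sum_{t\in B}\mathbb P(T\ge t)=\varepsilon\,\mathbb E\,\#(B\cap[1,T])\le\frac{\varepsilon(\ell-1)}2+\frac\ell L\Big(n+\frac{\varepsilon\ell}2\Big).$$
When $T\notin B$, we have $1-\cos(2\pi T/L)\ge1-\cos(\pi\ell/L)$. ∎

**Proof of Theorem 3(a).** The minimum in the statement equals
$$g_0=\min\Big\{\frac{\beta\varepsilon^2}{2n^3},\frac{\gamma}{225n^2}\Big\}.$$
Let $z=e^{-g-i\theta}\neq1$ be a nonzero spectral value, so that $g\ge0$. We must show that $g\ge g_0$. We may assume $g\le\gamma/2$ and, by conjugation, $\theta\in[0,\pi]$.

Lemmas 5 and 6 give $\mathbb Ee^{(g+i\theta)T}=1$. If $\theta=0$, this forces $z=1$, so $\theta>0$. Taking imaginary and real parts,
$$\mathbb E[e^{gT}\sin\theta T]=0,\qquad\Delta:=\mathbb E[e^{gT}(1-\cos\theta T)]=\mathbb Ee^{gT}-1.\tag{12}$$
By (10),
$$g\ge\frac{3\varepsilon}{5n}\,\Delta.\tag{13}$$

Put $L=2\pi/\theta$. We will use the inequality $1-\cos(\pi/(2x))\ge x^{-2}$ for $x\ge1$, which follows from concavity of the sine on $[0,\pi/4]$.

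*Case 1: $L\le4n$.* Here $\theta\ge\pi/(2n)$. The event $\{T=1\}$ alone gives $\Delta\ge\varepsilon\beta/n^2$. By (13), $g\ge3\beta\varepsilon^2/(5n^3)\ge g_0$.

*Case 2: $4n<L\le8m$.* Take $\ell=\lceil L/(16n)\rceil$. Then
$$\frac1{16n}\le\frac\ell L\le\frac1{4n},\qquad\varepsilon(\ell-1)\le\frac12,\qquad\varepsilon\ell\le\frac32.$$
The first factor in Lemma 7 is at least $1-\frac14-\frac7{16}=\frac5{16}$. The second is at least $1/(64n^2)$. By (13),
$$g\ge\frac{3\varepsilon}{1024n^3}\ge\frac{\gamma}{225n^2}.$$

*Case 3: $L>8m$.* Let $A=\{\theta T\le\pi/2\}=\{T\le L/4\}$. Markov's inequality gives $\mathbb P(A)\ge1/2$. By (8), $\mathbb P(T\le x)\le\varepsilon x$ for $x\ge0$. Hence
$$\mathbb E[T1_A]=\int_0^\infty\mathbb P(A,\ T>x)\,dx\ge\int_0^\infty(\tfrac12-\varepsilon x)_+\,dx=\frac1{8\varepsilon}.$$
For every $x\ge0$,
$$\sin x\ge\frac{2x}\pi1_{\{x\le\pi/2\}}-\frac x\pi|\sin x|.$$
Insert this into the first identity in (12). Then use Cauchy–Schwarz and $\sin^2x\le2(1-\cos x)$ to get
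$$\frac1{4\varepsilon}\le2\,\mathbb E[T1_A]\le\mathbb E\big[Te^{gT}|\sin\theta T|\big]\le\big(2\Delta\,\mathbb E[T^2e^{gT}]\big)^{1/2}.$$
By (11), $\Delta\ge\gamma/(131.2\,\varepsilon n)$. So (13) gives
$$g\ge\frac{3\gamma}{656n^2}\ge\frac{\gamma}{225n^2}.$$

In every case $g\ge g_0$, and Lemma 5 completes the proof. ∎

**The lower bound in Theorem 3(b).** Since $a\ge1-\lambda$, we have $g_0\ge x$, where
$$x=\frac1{900}\min\Big\{\frac{\beta\varepsilon^2}{n^3},\frac{1-\lambda}{n^2}\Big\}\le\frac1{900}.$$
The bound follows from $1-e^{-x}\ge0.9x$.

**The lower bound in Theorem 3(c).** Fix $\eta\in(0,1)$. All estimates below are uniform over the kernels in the class. Since $\beta\psi(n)\le1$, it suffices to consider spectral values $z\ne1$ with $g\le\varepsilon^2$.

For small $\varepsilon$ we have $\gamma=\varepsilon/(4n)$ and $g\le\gamma/2$. Cases 2 and 3 would give $g\ge\varepsilon/(900n^3)$, so they do not occur.

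If $n+\eta\le L\le4n$, Lemma 7 with $\ell=1$ gives
$$\Delta\ge\Big(1-\frac{n+\varepsilon/2}{n+\eta}\Big)\Big(1-\cos\frac{\pi}{4n}\Big)$$
for small $\varepsilon$. The right side has a positive limit, so (13) again contradicts $g\le\varepsilon^2$.

Hence $2\le L<n+\eta$. Using the event $\{T=1\}$, then (12), (10) and $gm\le n\varepsilon$, we obtain
$$\varepsilon\beta\Big(1-\cos\frac{2\pi}{n+\eta}\Big)\le\Delta\le(1-2gm)^{-1/2}-1=\frac{gn}{\varepsilon}\big(1+O(\varepsilon)\big).$$
Letting $\varepsilon\to0$ and then $\eta\to0$ gives $\liminf\Gamma/\varepsilon^2\ge\beta\psi(n)$.

## 7. Chains with small spectral gap

It remains to prove the upper bounds in Theorem 3(b) and (c). Assume $n\ge2$ and $\varepsilon\le1/2$. Both constructions are variants of the nearly periodic cycle in [Ba, §3.1].

### 7.1 A gap of order $\beta\varepsilon^2/n^3$

We duplicate one state of a cycle, so that breaking the periodicity requires two consecutive regenerations.

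Let $d=\lfloor n\rfloor$. Take states $0,\dots,d-1$ and $*$, with
$$V(j)=\lambda^{-j},\quad V(*)=\lambda^{1-d},\quad S=\{0,*\},\quad\nu=\beta\delta_*+(1-\beta)\delta_{d-1}.$$
Let $j$ move to $j-1$ for $1\le j\le d-1$, and set
$$P(0,\cdot)=\varepsilon\nu+q\delta_{d-1},\qquad P(*,\cdot)=\varepsilon\nu+q\delta_{d-2}.$$
Since $V\le\lambda^{1-n}=K$, conditions (D′), (S) and (A) hold.

Put $b=\beta\varepsilon\le1/2$ and $\kappa=\beta\varepsilon^2\le1/4$, and consider
$$Q(z)=(z^d-1)(z-b)+\kappa(z-1).$$
Neither $0$ nor $b$ is a root. Every root therefore satisfies
$$z^d=1+\kappa u,\qquad u=\frac{1-z}{z-b}.\tag{14}$$
Define $f(j)=z^{-j}$ and $f(*)=z^{1-d}(1+\varepsilon u)$. Then $\nu(f)=z^{1-d}(1+bu)$, and substitution gives $Pf=zf$. So every root is an eigenvalue, and in particular has modulus at most $1$.

Let $\omega=e^{2\pi i/d}$. We have $Q(\omega)=\kappa(\omega-1)$ and
$$|Q'(\omega)|\ge d|\omega-b|-\kappa>\frac d2-\frac14\ge\frac{d+1}4.$$
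Now $Q'(\omega)/Q(\omega)$ is the sum of $1/(\omega-z)$ over the $d+1$ roots. Hence some root satisfies
$$|z-\omega|<4\kappa|\omega-1|\le|\omega-1|\le2\pi/d.$$
For this root, $z\ne1$, $|1-z|\le4\pi/d$ and $1-|z|\le8\pi\kappa/d$.

If $d<100$, the last bound is at most an absolute constant times $\kappa/d^3$. If $d\ge100$, then $|z-b|\ge1/4$, and
$$\operatorname{Re}u=\frac{(1-b)\operatorname{Re}(1-z)-|1-z|^2}{|z-b|^2}\ge-\frac{256\pi^2}{d^2}.$$
By (14), $|z|^d\ge1-256\pi^2\kappa/d^2\ge1/2$, so $1-|z|\le512\pi^2\kappa/d^3$.

Since $d\ge n/2$, in both cases
$$\Gamma\le C\beta\varepsilon^2/n^3\tag{15}$$
for an absolute constant $C$.

Now let $\varepsilon\to0$ with the other parameters fixed. Then $z\to\omega$ and $u\to\bar\omega-1$. By (14),
$$1-|z|=\frac{\kappa}{d}\Big(1-\cos\frac{2\pi}d\Big)+o(\kappa).$$
This proves the upper bound in Theorem 3(c).

### 7.2 A gap of order $(1-\lambda)/n^2$

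We show that $\Gamma\le C(1-\lambda)/n^2$ for an absolute constant $C$.

If $n<200$, the descent kernel gives $\Gamma\le1-\lambda$, which suffices. If $an>1$, then $1-\lambda\ge1/(2n)$, and (15) suffices.

So assume $n\ge200$ and $an\le1$. Put
$$D=\lfloor1/a\rfloor\ge200,\qquad w=a(n-1)/2\le1/2.$$
Then $D\ge1/(2a)$ and $Dw\ge n/5\ge40$.

On $\{0,\dots,D\}$, let $j$ move to $j-1$ for $j\ge1$, and set $P(0,\cdot)=(1-w)\delta_0+w\delta_D$. Take $V(j)=\lambda^{-j}$, $S=\{0\}$ and $\nu=\delta_0$. Conditions (S) and (A) hold. So does (D′), because
$$PV(0)\le1+(e-1)w\le1+a(n-1)\le K.$$
The function $f(j)=z^{-j}$ satisfies $Pf=zf$ whenever $z^{-D}=1+(z-1)/w$.

On the disc $|x-2\pi i|\le1$, the function $v(x)=(e^{-x/D}-1)/w$ satisfies
$$|v(x)|\le\frac{16}{Dw}\le\frac{80}{n}<\frac12.$$
Hence $x\mapsto2\pi i+\operatorname{Log}(1+v(x))$ maps this disc continuously into itself. By Brouwer's theorem it has a fixed point $x$. Then $z=e^{-x/D}$ is an eigenvalue different from $1$.

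Since $|z|\le1$, we have $\operatorname{Re}v(x)\le0$. Therefore
$$\operatorname{Re}x=\log|1+v(x)|\le|v(x)|^2/2\le3200/n^2.$$
Since $a\le1/200$, we also have $a\le2(1-\lambda)$. It follows that
$$1-|z|\le\frac{\operatorname{Re}x}{D}\le\frac{6400\,a}{n^2}\le\frac{12800\,(1-\lambda)}{n^2}.$$
Together with (15), this completes the proof of Theorem 3. ∎
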